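\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\law}{law}

\title{Information equivalence and minimax estimation\\ for broken random samples}
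\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{broken random sample}, $M$ i.i.d.\ pairs are drawn from a law $\pi$ with marginals $\mu$ and $\nu$, and only the two unordered lists of coordinates are recorded. The likelihood is a permanent. Bi, Schmitzer and Stier replaced it by a pseudo-likelihood that treats the $M^2$ candidate pairs as independent draws from $\frac1M\pi+\frac{M-1}{M}\mu\otimes\nu$. We prove that this substitute has the same information content as the true experiment, up to constant factors. For any two laws with the same marginals, the relative entropy and the Bhattacharyya distance between the broken samples are at least a constant times those between $M^2$ such draws. The reverse inequalities hold if both laws dominate $\kappa\,\mu\otimes\nu$ for some $\kappa>0$, with a constant that depends only on $\kappa$ and is optimal up to a logarithm. The laws may be unbounded or singular and may depend on $M$. We deduce an exact criterion for distinguishing two such laws from one sample, an oracle inequality for arbitrary models, and matching minimax bounds for every number and size of batches. In particular, a single broken sample can determine an unknown smooth volume-preserving map.
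\end{abstract}

\section{Introduction}
\subsection{Problem statement and related work}

\paragraph{Problem statement.}
Let $\mu$ and $\nu$ be known probability measures on measurable spaces $\X$ and $\Y$, and let $\pi$ be an unknown coupling of them. A \emph{batch} is obtained by drawing $M$ independent pairs $(X_i,Y_i)\sim\pi$ and keeping only the multisets
\[
\{X_1,\dots,X_M\},\qquad\{Y_1,\dots,Y_M\}.
\]
We observe $N\geq1$ independent batches. How much do they reveal about $\pi$, and how accurately can $\pi$ be estimated?

The model goes back to DeGroot, Feder and Goel \cite{DFG}, and the bivariate normal case was studied in \cite{DG,CL}. Bai and Hsing \cite{BH} showed that one batch cannot consistently separate two laws that have square-integrable densities with respect to $\mu\otimes\nu$ and maximal correlations below one. Jiao, Wu and Xu \cite{JWX} proved the converse when one of the two laws is $\mu\otimes\nu$. The impossibility results in these papers use the second moment of the likelihood ratio under independence. The related bounds for permutation mixtures in \cite{HNW,LH} also take a product measure as reference. For estimation, however, one has to compare two laws that are close to each other and may both be far from independence.

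When $\pi$ is unknown, Gong, Wu and Xu \cite{GWX} obtain detection and estimation thresholds in a Gaussian linear model. Beier et al.\ \cite{Beier} introduced a nonparametric estimator for the batched problem and proved qualitative convergence as $N\to\infty$. Our starting point is the paper of Bi, Schmitzer and Stier \cite{BSS}. For smooth, bounded parametric families they show that a pairwise pseudo-likelihood estimator converges at rate $N^{-1/2}$, uniformly in large $M$. This leaves open how much information the pseudo-likelihood discards, which rates are optimal, and what happens in nonparametric or strongly dependent models. We address these questions through one comparison theorem.

\paragraph{Applications.}
The motivating examples in \cite{Beier,BSS} are colocalisation of two species of molecules and velocimetry with indistinguishable particles. In both, $\pi$ concentrates near a graph, and its density can be comparable to $M$ or much larger. Bounds whose constants depend on the supremum of the density cannot describe this regime. Our comparison needs no upper bound on the density. In one direction it needs no assumption at all. In the other it requires that a positive fraction of the pairs be independent, as when some of the molecules are unbound.

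\subsection{Outline}
Section~\ref{sec:main} contains the definitions and the main results. Auxiliary facts are gathered in Section~\ref{sec:prelim}, and the proofs follow in Section~\ref{sec:proof}. In Section~\ref{sec:ex} we compute the minimax rates of two nonparametric models.

\subsection{Problem description and main results}\label{sec:main}
Throughout, $M\geq2$ and $\lambda:=\mu\otimes\nu$. Densities of couplings are taken with respect to $\lambda$, and $\norm{\cdot}$ is the $L^2$ norm. The letters $c,C$ denote positive absolute constants that may change from line to line.

Let $\Pi$ be the set of couplings of $\mu$ and $\nu$. For $0<\kappa\leq1$ put
\[
\Pi_\kappa:=\{\pi\in\Pi:\ \pi\geq\kappa\lambda\}.
\]
We write $P_\pi$ for the law of one batch. Formally, this is the law on $\X^M\times\Y^M$ obtained by putting each of the two lists in an independent uniformly random order. Besides the relative entropy $\KL$, we use the Hellinger and Bhattacharyya distances
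\[
H^2(P,Q):=\int\big(\sqrt{\mathrm dP}-\sqrt{\mathrm dQ}\big)^2,\qquad
B(P,Q):=-\log\int\sqrt{\mathrm dP\,\mathrm dQ}.
\]
The latter is, within a factor of two, the optimal error exponent for testing $P$ against $Q$.

\begin{definition}
For $\pi,\pi'\in\Pi$ let
\[
\pi_M:=\frac1M\pi+\frac{M-1}M\lambda,\qquad
K_M(\pi|\pi'):=M^2\KL(\pi_M|\pi'_M),\qquad
d_M(\pi,\pi'):=M\,H(\pi_M,\pi'_M).
\]
\end{definition}

The measure $\pi_M$ is the law of $(X_i,Y_j)$ for uniformly chosen $i$ and $j$. If the $M^2$ candidate pairs were independent, the relative entropy between two batches would be $K_M$, and their Bhattacharyya distance would lie between $d_M^2/2$ and $d_M^2$. As noted in \cite{BSS}, $K_M$ is the expected negative pseudo-log-likelihood of that paper, up to an additive constant.

The candidate pairs are far from independent, since they are built from only $2M$ points. Our main result says that the two calculations are nevertheless correct up to constants.

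\begin{theorem}\label{thm:main}
For all $M\geq2$ and all $\pi,\pi'\in\Pi$,
\begin{equation}\label{eq:lower}
\KL(P_\pi|P_{\pi'})\geq K_M(\pi|\pi'),\qquad
B(P_\pi,P_{\pi'})\geq c\,d_M^2(\pi,\pi').
\end{equation}
If $\pi,\pi'\in\Pi_\kappa$, then also
\begin{equation}\label{eq:upper}
\KL(P_\pi|P_{\pi'})\leq C_\kappa K_M(\pi|\pi'),\qquad
B(P_\pi,P_{\pi'})\leq C_\kappa\,d_M^2(\pi,\pi'),
\end{equation}
where $C_\kappa:=C\kappa^{-2}\log(2/\kappa)$.
\end{theorem}

\begin{remark}[The two regimes]
If $\pi$ and $\pi'$ have densities $p$ and $q$, then by Lemma~\ref{lem:basic} the quantity $d_M^2$ is within a factor of four of
\begin{equation}\label{eq:Delta}
\Delta(p,q):=\int\frac{M(p-q)^2}{p+q+M}\diff\lambda .
\end{equation}
On the region where $p+q\gg M$, a batch is as informative as $M$ pairs with known pairing. On the region where $p+q\ll M$, the information saturates at the squared $L^2$ distance. Formula \eqref{eq:Delta} describes the whole transition.
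\end{remark}

\begin{remark}[The dependence on $\kappa$]
The constant in \eqref{eq:upper} must be at least of order $\kappa^{-2}$. In particular, \eqref{eq:upper} does not extend to all of $\Pi$. To see this, take uniform marginals on $\{-1,1\}$ and $\kappa\leq1/2$, and let $p=1+(1-\kappa)xy$ and $q=1+(1-2\kappa)xy$. By Lemma~\ref{lem:basic}, $d_M^2\leq K_M\leq2\kappa^2$. The observable statistic $M^{-1/2}\sum_i(X_i-Y_i)$ converges to $\mathcal N(0,2\kappa)$ under $p$ and to $\mathcal N(0,4\kappa)$ under $q$. Hence, for large $M$, both left-hand sides in \eqref{eq:upper} exceed an absolute constant.
\end{remark}

A first consequence settles the discrimination problem of Bai and Hsing on $\Pi_\kappa$. Neither law needs to have a density.

\begin{corollary}\label{cor:dich}
Fix $\pi,\pi'\in\Pi_\kappa$, and let $M\to\infty$ with $N=1$. If the signed measure $\pi-\pi'$ has a density in $L^2(\lambda)$, then $P_\pi$ and $P_{\pi'}$ are mutually contiguous. Otherwise there are tests between them whose error probabilities both tend to zero. The second assertion holds for all $\pi,\pi'\in\Pi$.
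\end{corollary}

We turn to estimation. The size of a model is measured by its local entropy, as in the theory of Le Cam and Birg\'e \cite{LeCam,Birge}.

\begin{definition}
For a nonempty model $\cP\subset\Pi$, a metric $\varrho$, and real numbers $\varepsilon,n>0$, let
\begin{align*}
V_\varrho(\varepsilon)&:=\sup\big\{\log|S|:\ S\subset\cP\text{ finite},\ \varepsilon\leq\varrho(\tau,\tau')\leq4\varepsilon\text{ for all distinct }\tau,\tau'\in S\big\},\\
\varepsilon_\varrho(n)&:=\sup\{\varepsilon>0:\ V_\varrho(\varepsilon)\geq n\varepsilon^2\},
\end{align*}
with $\sup\emptyset=0$. The minimax risk is $\cR_{N,M}(\cP,\varrho):=\inf_{\hat\pi}\sup_{\pi\in\cP}\E_\pi\varrho^2(\hat\pi,\pi)$, where $\hat\pi$ ranges over $\cP$-valued estimators based on $N$ batches of size $M$.
\end{definition}

The upper bound holds for every model. The model may be misspecified, and the law may change from batch to batch.

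\begin{theorem}\label{thm:oracle}
For every nonempty $\cP\subset\Pi$, $N\geq1$ and $M\geq2$ there is an estimator $\hat\pi\in\cP$ with the following property. If the batches are independent with laws $P_{\pi^1},\dots,P_{\pi^N}$, where $\pi^1,\dots,\pi^N\in\Pi$ are arbitrary, then for every $\pi\in\cP$
\[
\E\,d_M^2(\hat\pi,\pi)\leq C\Big(\frac1N\sum_{k=1}^Nd_M^2(\pi^k,\pi)+\varepsilon_{d_M}(cN)^2+\frac1N\Big).
\]
\end{theorem}

The last result shows that no procedure, including one based on the exact likelihood, can do substantially better.

\begin{theorem}\label{thm:minimax}
Let $N\geq1$, $M\geq2$ and $A\geq1$.
\begin{enumerate}
\item[(a)] If $\cP\subset\Pi_\kappa$ and $K_M\leq A\,d_M^2$ on $\cP\times\cP$, then
\[
\tfrac1{16}\,\varepsilon_{d_M}(256AC_\kappa N)^2\leq\cR_{N,M}(\cP,d_M)\leq C\big(\varepsilon_{d_M}(cN)^2+N^{-1}\big).
\]
\item[(b)] Suppose that the members of $\cP$ have densities bounded by $AM$, and that $t\pi+(1-t)\lambda\in\cP$ for all $\pi\in\cP$ and $t\in[0,1]$. Then, with $C(A)$ depending only on $A$,
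\[
c\,\varepsilon_{L^2}(N)^2\leq\cR_{N,M}(\cP,L^2)\leq C(A)\,\varepsilon_{L^2}(N)^2 .
\]
\end{enumerate}
\end{theorem}

The condition $K_M\leq Ad_M^2$ is the analogue of the usual one for i.i.d.\ data. It holds whenever the ratios $\mathrm d\pi_M/\mathrm d\pi'_M$ are bounded on the model. Part (b) requires no lower bound on the densities, and its rate does not involve $M$. Thus, for every bounded convex model that contains the independent coupling, the batch size changes the minimax risk by at most a constant factor. The rate has the form found for ordinary density estimation in \cite{SN,LN}.

\begin{remark}[Scope]
As in \cite{BH,BSS}, the marginals are known. The estimator in Theorem~\ref{thm:oracle} evaluates no permanents, but it compares all pairs of points in a net of the model, and we do not claim that it is computationally efficient.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

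\begin{lemma}[Reduction to finite spaces]\label{lem:finite}
Choose finite measurable partitions of $\X$ and $\Y$ and replace each point by its cell. This preserves the condition $\pi\geq\kappa\lambda$. Each of the quantities $\KL(P_\pi|P_{\pi'})$, $B(P_\pi,P_{\pi'})$, $K_M(\pi|\pi')$ and $d_M(\pi,\pi')$ is the increasing limit of its coarsened values along the directed set of pairs of partitions.
\end{lemma}
\begin{proof}
The first claim is clear. Let $P,Q$ be the two measures being compared, on $\X^M\times\Y^M$ or on $\X\times\Y$. The $\sigma$-algebras generated by products of cells form a directed family that generates the product $\sigma$-algebra. The coarsened densities of $P$ and $Q$ with respect to $P+Q$ are conditional expectations of the original ones, so they converge in $L^1(P+Q)$. Jensen's inequality gives monotonicity of $\KL$ and $H^2$, and Fatou's lemma identifies the limits.
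\end{proof}

It therefore suffices to prove Theorem~\ref{thm:main} on finite spaces. There we delete points of marginal mass zero, so that every coupling has a density. We also identify $P_\pi$ with the law of the pair of multisets, which is a sufficient statistic.

Let $\ell(t):=t\log t-t+1$ for $t\geq0$. We use the standard bounds
\begin{equation}\label{eq:ell}
\frac{(t-1)^2}{2(1+t)}\leq(\sqrt t-1)^2\leq\ell(t)\leq(t-1)^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
We have $d_M^2\leq K_M\leq M\KL(\pi|\pi')$. If $\pi,\pi'$ have densities $p,q$, then
\[
\tfrac14\Delta(p,q)\leq d_M^2\leq\Delta(p,q)\leq\norm{p-q}^2,\qquad
K_M\leq\int\frac{M(p-q)^2}{q+M-1}\diff\lambda\leq2\norm{p-q}^2 .
\]
\end{lemma}
\begin{proof}
The bounds involving $K_M$ follow from \eqref{eq:ell} and the joint convexity of $\KL$. For the others, write
\[
d_M^2=\int\frac{M(p-q)^2}{(\sqrt{p+M-1}+\sqrt{q+M-1})^2}\diff\lambda .
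\]
Since $M\geq2$, the denominator lies between $p+q+M$ and $4(p+q+M)$.
\end{proof}

For nonnegative functions $f,g$ on $\Y$, not necessarily of equal mass, set $\KL(f|g):=\int g\,\ell(f/g)\diff\nu$, with the usual conventions where $g=0$. This functional is jointly convex and homogeneous of degree one. Hence
\begin{equation}\label{eq:subadd}
\KL(f_1+f_2|g_1+g_2)\leq\KL(f_1|g_1)+\KL(f_2|g_2).
\end{equation}

\begin{lemma}\label{lem:thin}
If $0\leq z\leq f$, then $\KL(f-z|g)\leq2\KL(f|g)+2\int z\diff\nu$.
\end{lemma}
\begin{proof}
For $s\in[0,1]$, convexity gives $\ell((1-s)t)\leq(1-s)\ell(t)+s$. Also $1\leq2t\log t+2=2\ell(t)+2t$. Therefore $\ell((1-s)t)\leq2\ell(t)+2st$. Take $t=f/g$ and $s=z/f$.
\end{proof}

\begin{lemma}\label{lem:Psi}
Let $0<\gamma\leq1/2$, $L:=\log(1+1/\gamma)\in[1,1/\gamma]$ and $\Psi(t):=\gamma\,\ell(1+|t|/\gamma)$. The function $\Psi$ is even and convex, and it has the following properties.
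\begin{enumerate}
\item[(i)] $\Psi(\theta t)\leq(\theta+\theta^2)\Psi(t)$ for $\theta\geq0$, and $\Psi(s+t)\leq2\Psi(s)+2\Psi(t)$.
\item[(ii)] $(|t|-\gamma)_+\leq\Psi(t)\leq t^2/(2\gamma)$, and $\Psi(t)\leq L|t|$ for $|t|\leq1$.
\item[(iii)] $\Psi(t)\leq\gamma\,\ell(1+t/\gamma)\leq4\Psi(t)$ for $t\geq-\gamma$.
\item[(iv)] If $W_1,\dots,W_n$ are bounded and i.i.d., then
$\E\Psi\big(\frac1n\sum_iW_i\big)\leq2\Psi(\E W_1)+16\,n\,\E\Psi(W_1/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $[0,\infty)$ the derivative $\Psi'(t)=\log(1+t/\gamma)$ is concave and vanishes at $0$. So $\Psi(\theta t)\leq\theta^2\Psi(t)$ for $\theta\geq1$, and convexity gives the rest of (i). The upper bounds in (ii) follow from the formula for $\Psi'$. The lower bound follows from the tangent inequality $\ell(t)\geq t+1-e$. For (iii), note that $u^2/4\leq\ell(1+u)\leq\ell(1-u)\leq u^2$ for $u\in[0,1]$.

Part (iv) is an inequality of von Bahr--Esseen type \cite{vBE}. The second derivative $\Psi''(t)=1/(\gamma+|t|)$ is even and decreasing in $|t|$, so $|\Psi'(s+t)-\Psi'(s)|\leq2\Psi'(|t|)$. Integrating gives $\Psi(s+t)\leq\Psi(s)+\Psi'(s)t+2\Psi(t)$. By induction, $\E\Psi(\sum_iU_i)\leq2\sum_i\E\Psi(U_i)$ for independent, centred, bounded $U_i$. Take $U_i=(W_i-\E W_i)/n$. By (i) and Jensen's inequality, $\E\Psi(U_i)\leq4\E\Psi(W_1/n)$. One more application of (i) restores the mean.
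\end{proof}

\begin{theorem}[Subadditivity of entropy, {\cite[Theorem 4.10]{BLM}}]\label{thm:tensor}
Let $F$ be a positive bounded function of independent variables $X_1,\dots,X_M$, and put $\Ent F:=\E F\log F-\E F\log\E F$. Then $\Ent F\leq\sum_i\E\Ent_iF$, where $\Ent_i$ is the entropy with respect to $X_i$ with the other variables held fixed.
\end{theorem}

\begin{lemma}[Fano]\label{lem:Fano}
Let $S$ be a finite set of at least two points whose mutual $\varrho$-distances are at least $\varepsilon$. Suppose that the laws $(Q_\tau)_{\tau\in S}$ satisfy $\KL(Q_\tau|Q_{\tau'})\leq\frac1{16}\log|S|$. Then every estimator satisfies $\max_{\tau\in S}\E_\tau\varrho^2(\hat\tau,\tau)\geq\varepsilon^2/16$.
\end{lemma}
\begin{proof}
Any rule that selects a point of $S$ has average error probability at least $1/4$. For $|S|\geq3$ this follows from Fano's bound $1-\frac1{16}-\frac{\log2}{\log3}$, and for $|S|=2$ from Pinsker's inequality. Apply this to the point of $S$ nearest to $\hat\tau$.
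\end{proof}

\section{Non-asymptotic comparison and convergence results}\label{sec:proof}

\subsection{Comparison of the relative entropies}\label{sec:KL}
In this subsection $\X$ and $\Y$ are finite.

\begin{theorem*}[Recollection of Theorem~\ref{thm:main}, relative entropy]
We have $\KL(P_\pi|P_{\pi'})\geq K_M(\pi|\pi')$ on $\Pi$, and $\KL(P_\pi|P_{\pi'})\leq C_\kappa K_M(\pi|\pi')$ on $\Pi_\kappa$.
\end{theorem*}

\begin{proof}[Proof of the lower bound]
Consider variables $\xi_1,\dots,\xi_M$ that are independent with laws $P_i$ under one hypothesis and $Q_i$ under another. Let $\bar P$ and $\bar Q$ be the averages of these laws. For any function $f$, the sum $\sum_if(\xi_i)$ depends only on the multiset $\{\xi_i\}$. By the Donsker--Varadhan formula and concavity of the logarithm, the relative entropy between the two laws of the multiset is at least
\begin{equation}\label{eq:DV}
\sup_f\sum_i\Big(\int f\diff P_i-\log\int e^f\diff Q_i\Big)
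\geq M\sup_f\Big(\int f\diff\bar P-\log\int e^f\diff\bar Q\Big)=M\KL(\bar P|\bar Q).
\end{equation}

We use this twice. The multiset $\mathbf X=\{X_1,\dots,X_M\}$ has the same law under $\pi$ and $\pi'$. Given $\mathbf X$, the other multiset consists of independent draws whose average law is the conditional law of $Y_1$. The chain rule and \eqref{eq:DV} give
\[
\KL(P_\pi|P_{\pi'})\geq M\KL\big(\law_\pi(\mathbf X,Y_1)\,\big|\,\law_{\pi'}(\mathbf X,Y_1)\big).
\]
Next, $Y_1$ has law $\nu$ under both hypotheses. Given $Y_1=y$, the variables $X_1,\dots,X_M$ are independent, and their average law is the conditional law of $x$ given $y$ under $\pi_M$, respectively $\pi'_M$. So the relative entropy on the right is at least $M\KL(\pi_M|\pi'_M)$.
\end{proof}

The upper bound takes more work, and its proof is completed at the end of this subsection. We first set aside some of the pairs that are drawn from $\lambda$, a device familiar from the privacy blanket of \cite{Balle}. The remaining pairs are then inserted one at a time. A newly inserted $X$-point is exchangeable with the $X$-points that were set aside. Consequently the law of its partner has to be correct only \emph{on average} over all these points. This freedom makes each insertion much cheaper in relative entropy than a labelled pair.

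Write $Q*Q'$ for the law of the union of two independent pairs of multisets with laws $Q$ and $Q'$. In this notation $P_\pi=\pi^{*M}$.

\begin{lemma}[Insertion]\label{lem:insert}
Let $\alpha,\beta\in\Pi$, with densities also denoted by $\alpha,\beta$, and let $n\geq1$. Suppose that for each $x\in\X^n$ we are given probability densities $R_1^x,\dots,R_n^x$ with respect to $\nu$ such that
\begin{equation}\label{eq:balance}
\frac1n\sum_{i=1}^nR_i^x=\frac1n\sum_{i=1}^n\alpha(x_i,\cdot).
\end{equation}
Let $Q=\lambda^{*(n-1)}*Q'$ for some law $Q'$, and let $P$ be any law on pairs of multisets of the same size as under $Q$. Then, with $X\sim\mu^{\otimes n}$,
\[
\KL(Q*\alpha|P*\beta)\leq\KL(Q|P)+\E\,\frac1n\sum_{i=1}^n\KL\big(R_i^X\,\big|\,\beta(X_i,\cdot)\big).
\]
\end{lemma}
\begin{proof}
Draw independently $X\sim\mu^{\otimes n}$, a uniform index $I\in\{1,\dots,n\}$, points $Y_1,\dots,Y_{n-1}\sim\nu$, and $\omega'\sim Q'$. Then draw $Y$ from $R_I^X\nu$. Put
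\[
\omega:=\omega'\cup\big(\{X_i:i\neq I\},\{Y_1,\dots,Y_{n-1}\}\big).
\]
Then $\omega\sim Q$, and $X_I\sim\mu$ is independent of $\omega$.

The union $\omega\cup(\{X_I\},\{Y\})$ is a function of $(X,Y_1,\dots,Y_{n-1},\omega',Y)$ and does not involve $I$. By \eqref{eq:balance}, the law of this tuple would be the same if $Y$ were drawn from $\alpha(X_I,\cdot)\nu$. Hence the union has law $Q*\alpha$. Data processing and the chain rule give
\[
\KL(Q*\alpha|P*\beta)\leq\KL\big(\law(\omega,X_I,Y)\,\big|\,P\otimes\beta\big)
=\KL(Q|P)+\E\KL\big(\law(Y|\omega,X_I)\,\big|\,\beta(X_I,\cdot)\nu\big).
\]
The conditional law in the last term has density $\E[R_I^X|\omega,X_I]$. Convexity of $\KL$ finishes the proof.
\end{proof}

The natural choice in \eqref{eq:balance} is $R_i^x=\beta(x_i,\cdot)+\frac1n\sum_j(\alpha-\beta)(x_j,\cdot)$. The correction is an average of centred terms, so its mean square is of order $1/n$. However, this function can be negative, and averaging is wasteful where the densities are very large. The next lemma deals with both problems.

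\begin{lemma}[Balancing]\label{lem:balance}
Let $0<\gamma\leq1/2$, $L=\log(1+1/\gamma)$ and $\Lambda>0$. Let $\alpha=\gamma+a$ and $\beta=\gamma+b$ be densities of couplings, with $a,b\geq0$. Put
\[
\rho:=\frac{a+\Lambda}{b+\Lambda},\qquad J:=\int(b+\Lambda)\,\ell(\rho)\diff\lambda .
\]
For every $n\geq1$ there are probability densities $R_i^x$ satisfying \eqref{eq:balance} such that
\[
\E\,\frac1n\sum_{i=1}^n\KL\big(R_i^X\,\big|\,\beta(X_i,\cdot)\big)\leq CL\Big(\frac L\gamma+\frac\Lambda{n\gamma}\Big)J .
\]
\end{lemma}
\begin{proof}
Both $a$ and $b$ integrate to $1-\gamma$ in either variable. We split $a=r+w$, where $r$ will stay attached to its own $X$-point and $w$ will be averaged over all $n$ points. Let $\Psi$ be as in Lemma~\ref{lem:Psi}.

\emph{Step 1: a first splitting.} Put $r^0:=b\rho$ and $w^0:=a-r^0=\Lambda(\rho-1)$. Pointwise, $r^0$ lies between $a$ and $b$. Define
\[
g^0(x):=\int w^0(x,\cdot)\diff\nu,\qquad h^0(y):=\int w^0(\cdot,y)\diff\mu .
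\]
Since $a$ and $b$ have the same marginals, $g^0=\int b(1-\rho)\diff\nu$. Moreover $\int b(1+\rho)\diff\nu\leq\int(a+2b)\diff\nu\leq3$. By Cauchy--Schwarz and \eqref{eq:ell}, $(g^0)^2\leq6\int b\,\ell(\rho)\diff\nu$. The same argument applies to $h^0$, so
\begin{equation}\label{eq:g0}
\int(g^0)^2\diff\mu\leq6J,\qquad\int(h^0)^2\diff\nu\leq6J .
\end{equation}

\emph{Step 2: removing excess mass.} The function $r^0(x,\cdot)$ has mass $1-\gamma-g^0(x)$, which may exceed one. Let $w^0_-$ be the negative part of $w^0$. Since $\int w^0_-\diff\nu\geq-g^0$, we can choose $\theta(x)\in[0,1]$ such that $z:=\theta\,w^0_-$ satisfies
\[
\int z(x,\cdot)\diff\nu=(-g^0(x)-\gamma)_+ .
\]
Where $z>0$ we have $\rho<1$ and $z\leq r^0-a\leq r^0\leq b$. From $(t-\gamma)_+\leq t^2/(4\gamma)$ and \eqref{eq:g0} we get $\int z\diff\lambda\leq2J/\gamma$.

Now set $r:=r^0-z\geq0$ and $w:=w^0+z$, and let $g(x)$ and $h(y)$ be the two marginals of $w$. Then
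\[
a=r+w,\qquad|w|\leq\Lambda|\rho-1|,\qquad g=\max(g^0,-\gamma),\qquad\int r(x,\cdot)\diff\nu=1-\gamma-g(x)\leq1 .
\]
We claim that
\begin{equation}\label{eq:three}
\int\KL\big(r(x,\cdot)\,\big|\,b(x,\cdot)\big)\diff\mu(x)\leq\frac{CJ}\gamma,\qquad
\int g^2\diff\mu\leq6J,\qquad
\int\Psi(h)\diff\nu\leq\frac{CLJ}\gamma .
\end{equation}
The first bound follows from Lemma~\ref{lem:thin} and $\int b\,\ell(\rho)\diff\lambda\leq J$. The second follows from $|g|\leq|g^0|$. For the third, write $h=h^0+h^1$ with $h^1=\int z\diff\mu$. Since $z\leq b$, we have $0\leq h^1\leq1$. Lemma~\ref{lem:Psi}(i),(ii) then gives $\Psi(h)\leq(h^0)^2/\gamma+2Lh^1$, and we integrate.

\emph{Step 3: the construction.} Fix $x\in\X^n$. A subscript $i$ denotes evaluation at $x_i$, and a bar denotes the average over $i$. Let $v$ and $u$ be the positive and negative parts of $\gamma+\bar w$. Since $\bar r+\bar w=\bar a\geq0$, we have $u\leq\bar r$. Put $s:=u/\bar r\in[0,1]$, with $s:=0$ where $\bar r=0$, and
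\[
\delta_i:=\int s\,r_i\diff\nu\in[0,1],\qquad
t_i:=1-\int(1-s)r_i\diff\nu=\gamma+g_i+\delta_i\geq0 .
\]
Then $\bar\delta=\int u\diff\nu$ and $\bar t=\int(\gamma+\bar w+u)\diff\nu=\int v\diff\nu$. So there is a probability density $\hat v$ with $v=\bar t\,\hat v$. Define
\[
R_i:=(1-s)\,r_i+t_i\,\hat v .
\]
Each $R_i$ is a probability density, and $\bar R=\bar r-u+v=\gamma+\bar a$. This is \eqref{eq:balance}.

\emph{Step 4: the cost.} By \eqref{eq:subadd} and Lemma~\ref{lem:thin},
\[
\KL(R_i|b_i+\gamma)\leq2\KL(r_i|b_i)+2\delta_i+\KL(t_i\hat v|\gamma).
\]
For every $t\geq0$ we have the identity $\KL(t\hat v|\gamma)=t\KL(\hat v|1)+\gamma\,\ell(t/\gamma)$. Applying it with $t=t_i$ and with $t=\bar t$ gives
\[
\frac1n\sum_i\KL(t_i\hat v|\gamma)\leq\KL(v|\gamma)+\frac1n\sum_i\gamma\,\ell(t_i/\gamma).
\]
Note that $|v-\gamma|\leq|\bar w|$ and $u\leq(|\bar w|-\gamma)_+$. Lemma~\ref{lem:Psi}(i)--(iii) therefore yields
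\[
\KL(v|\gamma)\leq4\int\Psi(\bar w)\diff\nu,\qquad
\bar\delta\leq\int\Psi(\bar w)\diff\nu,\qquad
\gamma\,\ell(t_i/\gamma)\leq4\Psi(g_i+\delta_i)\leq\frac{4g_i^2}\gamma+8L\delta_i .
\]
Combining these estimates,
\begin{equation}\label{eq:cost}
\frac1n\sum_i\KL(R_i|\beta_i)\leq\frac1n\sum_i\Big(2\KL(r_i|b_i)+\frac{4g_i^2}\gamma\Big)+(6+8L)\int\Psi(\bar w)\diff\nu .
\end{equation}

Finally let $x=X$ be random. By \eqref{eq:three}, the first term on the right of \eqref{eq:cost} has expectation at most $CJ/\gamma$. Since $|w|/n\leq\frac\Lambda{n\gamma}\,\gamma|\rho-1|$, Lemma~\ref{lem:Psi}(i),(iii) gives
\[
n\Psi(w/n)\leq\Big(1+\frac\Lambda{n\gamma}\Big)\Lambda\,\ell(\rho).
\]
Apply Lemma~\ref{lem:Psi}(iv) for each $y$ to $W_i=w(X_i,y)$, whose mean is $h(y)$. Together with \eqref{eq:three} this gives
\[
\E\int\Psi(\bar w)\diff\nu\leq\frac{CLJ}\gamma+16\Big(1+\frac\Lambda{n\gamma}\Big)J .
\]
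Inserting this into \eqref{eq:cost} proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $\pi,\pi'\in\Pi_\kappa$ have densities $p,q$, and put $\gamma:=\kappa/2$. Write
\[
p=\gamma+(1-\gamma)\alpha,\qquad q=\gamma+(1-\gamma)\beta .
\]
Then $\alpha=\gamma+a$ and $\beta=\gamma+b$ are densities of couplings, with $a,b\geq0$. Choose
\[
\Lambda:=\gamma+\frac{M-1+\gamma}{1-\gamma}\leq2M .
\]
With this choice $p+M-1=(1-\gamma)(a+\Lambda)$ and $q+M-1=(1-\gamma)(b+\Lambda)$. Hence the quantity $J$ of Lemma~\ref{lem:balance} equals $K_M/((1-\gamma)M)\leq2K_M/M$.

Let $m$ be binomial with parameters $M$ and $\gamma$. The law $P_\pi$ is the mixture of $\lambda^{*m}*\alpha^{*(M-m)}$ over $m$, and likewise for $P_{\pi'}$ with $\beta$. By joint convexity,
\[
\KL(P_\pi|P_{\pi'})\leq\E\KL\big(\lambda^{*m}*\alpha^{*(M-m)}\,\big|\,\lambda^{*m}*\beta^{*(M-m)}\big).
\]
For fixed $m$, start from $\lambda^{*m}$ on both sides and apply Lemmas~\ref{lem:insert} and~\ref{lem:balance} a total of $M-m$ times, always with $n=m+1$. Since $\E(m+1)^{-1}\leq1/(M\gamma)$ and $L\leq1/\gamma$, we obtain
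\[
\KL(P_\pi|P_{\pi'})\leq CML\Big(\frac L\gamma+\E\frac{2M}{(m+1)\gamma}\Big)J\leq\frac{CL}{\gamma^2}K_M(\pi|\pi').
\]
It remains to note that $L\leq2\log(2/\kappa)$.
\end{proof}

\subsection{Comparison of the error exponents}\label{sec:B}

\begin{theorem*}[Recollection of Theorem~\ref{thm:main}, Bhattacharyya distance]
We have $B(P_\pi,P_{\pi'})\geq c\,d_M^2(\pi,\pi')$ on $\Pi$, and $B(P_\pi,P_{\pi'})\leq C_\kappa d_M^2(\pi,\pi')$ on $\Pi_\kappa$.
\end{theorem*}

\begin{proof}[Proof of the upper bound]
We work on finite spaces, with densities $p,q\geq\kappa$ and $\Delta:=\Delta(p,q)\leq4d_M^2$. Jensen's inequality gives
\begin{equation}\label{eq:mid}
2B(P,Q)\leq\KL(R|P)+\KL(R|Q)\qquad\text{for every law }R .
\end{equation}
We therefore look for a coupling that is close to both $\pi$ and $\pi'$ in $K_M$.

Let $G:=\{|p-q|>(p+q+M)/2\}$ and $z:=\frac12|p-q|\mathbf 1_G$. Let $z_1(x)$ and $z_2(y)$ be the marginals of $z$, which take values in $[0,1]$, and let $\zeta:=\int z\diff\lambda$. By the definition of $G$ we have $M\zeta\leq\Delta$. If $\zeta>\kappa/2$, then data processing already gives
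\[
B(P_\pi,P_{\pi'})\leq MB(\pi,\pi')\leq M\log(1/\kappa)\leq2\kappa^{-1}\log(1/\kappa)\,\Delta .
\]

Assume now that $\zeta\leq\kappa/2$. The function $p^\circ:=(p+q)/2-z$ equals $\min(p,q)$ on $G$ and $(p+q)/2$ elsewhere. Thus
\[
p^\star(x,y):=p^\circ(x,y)+z_1(x)+z_2(y)-\zeta
\]
is the density of a coupling $\pi^\star\in\Pi_{\kappa/2}$. Off $G$ we have $p+M-1\geq(p+q+M)/4$ and $|p^\circ-p|=|p-q|/2$. On $G$, either $p^\circ=p$, or else $p>q$ and $p+M-1\geq(p+q+M)/2$. In every case
\[
\frac{(p^\circ-p)^2}{p+M-1}\leq\frac{2(p-q)^2}{p+q+M}.
\]
Moreover $\norm{z_1+z_2-\zeta}^2=\norm{z_1}^2+\norm{z_2}^2-\zeta^2\leq2\zeta$. Lemma~\ref{lem:basic} gives $K_M(\pi^\star|\pi)\leq4\Delta+8\zeta\leq8\Delta$, and by symmetry $K_M(\pi^\star|\pi')\leq8\Delta$. Now use \eqref{eq:mid} with $R=P_{\pi^\star}$, and apply the result of Section~\ref{sec:KL} with $\kappa/2$ in place of $\kappa$.
\end{proof}

For the lower bound we construct tests. They are also needed for estimation, so they must remain valid when the true law differs from both hypotheses.

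\begin{proposition}[Robust tests]\label{prop:test}
There are absolute constants $c_1,C_1>0$ with the following property. For all $\pi_0,\pi_1\in\Pi$ there is a function $T$ of one batch such that, for every $\pi\in\Pi$,
\begin{align*}
\log\E_\pi e^{T}&\leq-c_1d_M^2(\pi_0,\pi_1)+C_1d_M^2(\pi,\pi_0),\\
\log\E_\pi e^{-T}&\leq-c_1d_M^2(\pi_0,\pi_1)+C_1d_M^2(\pi,\pi_1).
\end{align*}
\end{proposition}

The test compares the $Y$-points with the intensity predicted from the $X$-points,
\[
S_p(y):=\sum_{i=1}^Mp(X_i,y).
\]
This intensity also underlies the inference functional of \cite{Beier}. The separation between two predictions is measured by the random variable
\[
Z(p,q):=\int\frac{(S_p-S_q)^2}{S_p+S_q+M}\diff\nu .
\]
The next two lemmas control its mean and its tails. In both, the spaces are finite and $p,q$ are densities of couplings.

\begin{lemma}\label{lem:mean}
$\Delta(p,q)/14\leq\E Z(p,q)\leq3\Delta(p,q)$.
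\end{lemma}
\begin{proof}
Fix $y$ and put $h_i:=(p-q)(X_i,y)$, $s_i:=(p+q)(X_i,y)$ and $g_i:=h_i/(s_i+M)$. Then $\E h_i=0$ and $\E s_i=2$. Let $D:=M\E[g_1^2(s_1+M)]$, whose integral over $y$ is $\Delta(p,q)$.

Since $h_i=g_is_i+Mg_i$ is centred, $M^2(\E g_1)^2=(\E g_1s_1)^2\leq2\E g_1^2s_1$. So for every set $I$ of indices,
\begin{equation}\label{eq:gsum}
M\,\E\Big(\sum_{i\in I}g_i\Big)^2\leq M^2\E g_1^2+M^3(\E g_1)^2\leq2D .
\end{equation}
By Cauchy--Schwarz,
\[
U:=\frac{(\sum_ih_i)^2}{\sum_is_i+M}\leq\sum_ig_i^2s_i+M\Big(\sum_ig_i\Big)^2,
\]
and therefore $\E U\leq3D$.

For the other direction let $\Gamma:=\sum_ig_i$. Then $\E[\Gamma\sum_ih_i]=D$. By independence and \eqref{eq:gsum},
\[
\E\Big[\Gamma^2\Big(\sum_is_i+M\Big)\Big]=M\E[\Gamma^2(s_1+1)]
\leq2M\E[g_1^2(s_1+1)]+6M\E\Big(\sum_{i\geq2}g_i\Big)^2\leq14D .
\]
Cauchy--Schwarz gives $D^2\leq14D\,\E U$. Integrate both bounds over $y$.
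\end{proof}

\begin{lemma}\label{lem:conc}
Let $Z=Z(p,q)$ and $0\leq t\leq1/400$. Then
\[
\log\E e^{tZ}\leq6t\,\Delta(p,q),\qquad\log\E e^{-tZ}\leq-t\,\Delta(p,q)/21 .
\]
\end{lemma}
\begin{proof}
We use the entropy method \cite{BLM}. For $f:\Y\to[-1,1]$ define
\[
v_f(x):=\int f^2\,\big((p+q)(x,\cdot)+1\big)\diff\nu,\qquad
w_f(x):=2\int f\,(p-q)(x,\cdot)\diff\nu-v_f(x).
\]
Then $v_f\leq3$ and $|w_f|\leq7$. By Cauchy--Schwarz, $w_f^2\leq(2\sqrt2+\sqrt3)^2v_f\leq21v_f$. We have
\[
Z=\max_f\sum_iw_f(X_i),
\]
and the maximum is attained at $f=(S_p-S_q)/(S_p+S_q+M)$. For this $f$,
\[
\sum_iv_f(X_i)=Z,\qquad M\int v_f\diff\mu=3M\int f^2\diff\nu\leq3Z .
\]

Let $Z_i'$ be the value of $Z$ when $X_i$ is replaced by an independent copy $X_i'$. Then $Z-Z_i'\leq w_f(X_i)-w_f(X_i')$. It follows that $|Z-Z_i'|\leq14$ and
\[
\sum_i\E\big[(Z-Z_i')_+^2\,\big|\,X_1,\dots,X_M\big]\leq42\,(Z+3Z)=168\,Z .
\]
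By Jensen's inequality, $\Ent_ie^{tZ}$ is at most the conditional covariance of $tZ$ and $e^{tZ}$. Theorem~\ref{thm:tensor} thus gives, for $|t|\leq1/400$,
\[
\Ent e^{tZ}\leq\sum_i\E\big[t(Z-Z_i')_+\big(e^{tZ}-e^{tZ_i'}\big)\big]
\leq168\,e^{14|t|}t^2\,\E Ze^{tZ}\leq200\,t^2\,\E Ze^{tZ}.
\]
With $\phi(t):=\log\E e^{tZ}$, this reads $(\phi(t)/t)'\leq200\,\phi'(t)$. Integrating between $0$ and $t$ gives, for either sign of $t$,
\[
\phi(t)\leq\frac{t\,\E Z}{1-200t}.
\]
Now apply Lemma~\ref{lem:mean}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
By Lemma~\ref{lem:finite}, there are finite partitions that retain at least half of $d_M^2(\pi_0,\pi_1)$. Coarsening does not increase $d_M(\pi,\pi_0)$ or $d_M(\pi,\pi_1)$. So we may assume that the spaces are finite.

Let $p,p_0,p_1$ be the three densities and $S,S_0,S_1$ the corresponding intensities. Put $Z:=Z(p_0,p_1)$, $Z':=Z(p,p_0)$ and
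\[
f:=\frac{S_1-S_0}{S_0+S_1+M},\qquad
T:=t\Big(\sum_{j=1}^Mf(Y_j)-\frac12\int f\,(S_0+S_1)\diff\nu\Big),\qquad t:=\frac1{7200}.
\]
The statistic $T$ depends only on the two multisets. It changes sign when $\pi_0$ and $\pi_1$ are exchanged, so it suffices to prove the first inequality.

Given $X=(X_1,\dots,X_M)$, the $Y_j$ are independent with densities $p(X_j,\cdot)$. Using $\log u\leq u-1$, and $e^u-1\leq u+u^2$ for $|u|\leq1$, we get
\[
\log\E_\pi[e^T|X]\leq-\frac t2Z+t\int f\,(S-S_0)\diff\nu+t^2\int f^2S\diff\nu .
\]
Let $W:=S+S_0+M$. From $S-S_0\leq W/2+(S-S_0)^2/(2W)$ we obtain $W\leq4S_0+2M+(S-S_0)^2/W$. Since $|f|\leq1$, this implies
\[
\int f^2S\diff\nu\leq\int f^2W\diff\nu\leq4Z+Z'.
\]
Also $\int f(S-S_0)\diff\nu\leq\frac1{32}\int f^2W\diff\nu+8Z'$. As $t\leq1/32$, we conclude that
\[
\log\E_\pi[e^T|X]\leq-\tfrac t4Z+9tZ'.
\]
Cauchy--Schwarz and Lemma~\ref{lem:conc} now give
\[
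\log\E_\pi e^T\leq\tfrac12\log\E e^{-tZ/2}+\tfrac12\log\E e^{18tZ'}
\leq-\tfrac t{84}\,\Delta(p_0,p_1)+54t\,\Delta(p,p_0).
\]
Lemma~\ref{lem:basic} converts $\Delta$ into $d_M^2$.
\end{proof}

\begin{proof}[Proof of the lower bound]
By Cauchy--Schwarz and Proposition~\ref{prop:test},
\[
\int\sqrt{\mathrm dP_{\pi_0}\,\mathrm dP_{\pi_1}}\leq\big(\E_{\pi_0}e^{T}\big)^{1/2}\big(\E_{\pi_1}e^{-T}\big)^{1/2}\leq e^{-c_1d_M^2(\pi_0,\pi_1)}.
\]
This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
Write $\pi=p\lambda+\pi_s$ and $\pi'=q\lambda+\pi'_s$, where $\pi_s$ and $\pi_s'$ are singular with respect to $\lambda$.

Suppose that $\pi_s=\pi_s'$ and $p-q\in L^2(\lambda)$. The singular parts contribute nothing to $K_M$, so $K_M\leq2\norm{p-q}^2$ in both directions, as in Lemma~\ref{lem:basic}. By \eqref{eq:upper}, both relative entropies between the batches are bounded in $M$. Mutual contiguity follows from the inequality $P(E)\log(1/Q(E))\leq\KL(P|Q)+\log2$, valid for every event $E$.

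In general, the computation in Lemma~\ref{lem:basic} gives $d_M^2\geq\frac14\Delta(p,q)+MH^2(\pi_s,\pi_s')$. By monotone convergence, $\Delta(p,q)\uparrow\norm{p-q}^2\in[0,\infty]$ as $M\to\infty$. So in all other cases $d_M\to\infty$. By Proposition~\ref{prop:test} and Markov's inequality, the sign of $T$ is then a consistent test.
\end{proof}

\subsection{Convergence and optimality of the estimator}
With Theorem~\ref{thm:main} and Proposition~\ref{prop:test} available, the remaining arguments are those of \cite{LeCam,Birge}. The estimator is Birg\'e's tournament.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Write $d=d_M$, $c=c_1/4$ and $\varepsilon:=\varepsilon_d(cN)+N^{-1/2}$. This is finite because $d$ is bounded. For all $\eta\geq\varepsilon$ we have $V_d(\eta)<cN\eta^2$. By taking a maximal $\eta$-separated subset, any subset of $\cP$ of diameter at most $4\eta$ can be covered by at most $e^{cN\eta^2}$ sets of diameter at most $2\eta$.

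Let $\cN$ be a maximal subset of $\cP$ with mutual distances greater than $2\varepsilon$. Apply the covering bound successively with $\eta=2^{j-1}\varepsilon,\dots,\varepsilon$. It shows that a ball of radius $2^j\varepsilon$ contains at most $\exp(cN\varepsilon^24^j/3)$ points of $\cN$. In particular, $\cN$ is finite.

For each pair $\{\pi_0,\pi_1\}\subset\cN$, sum the statistic $T$ of Proposition~\ref{prop:test} over the batches. Declare that $\pi_1$ beats $\pi_0$ if the sum is positive, and that $\pi_0$ beats $\pi_1$ otherwise. Let $D(\tau)$ be the largest distance from $\tau\in\cN$ to a point that beats it, with $D(\tau)=0$ if there is none. Let $\hat\pi$ minimise $D$. Of any two points one beats the other, so
\[
d(\hat\pi,\tau)\leq\max\{D(\hat\pi),D(\tau)\}=D(\tau)\qquad\text{for all }\tau\in\cN .
\]

Choose $\tau\in\cN$ with $d(\tau,\pi)\leq2\varepsilon$, and put $b^2:=\frac1N\sum_kd^2(\pi^k,\tau)$. By independence and Markov's inequality, $\tau'$ beats $\tau$ with probability at most $\exp(-c_1Nd^2(\tau,\tau')+C_1Nb^2)$. We treat the points with $c_1d^2(\tau,\tau')\leq2C_1b^2$ separately, and group the others into shells $2^{j-1}\varepsilon<d(\tau,\tau')\leq2^j\varepsilon$. This gives
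\[
\E D(\tau)^2\leq\frac{2C_1}{c_1}b^2+\sum_{j\geq2}4^j\varepsilon^2\exp\Big(N\varepsilon^24^j\Big(\frac{c_1}{12}-\frac{c_1}8\Big)\Big)\leq C(b^2+\varepsilon^2),
\]
since $N\varepsilon^2\geq1$. The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
(a) The upper bound is Theorem~\ref{thm:oracle}. For the lower bound, let $\varepsilon>0$ satisfy $V_{d_M}(\varepsilon)\geq256AC_\kappa N\varepsilon^2$. There is a finite set $S\subset\cP$ with mutual distances in $[\varepsilon,4\varepsilon]$ and $\log|S|\geq256AC_\kappa N\varepsilon^2$. By \eqref{eq:upper}, the relative entropy between the laws of $N$ batches under two points of $S$ is at most $16AC_\kappa N\varepsilon^2\leq\frac1{16}\log|S|$. Apply Lemma~\ref{lem:Fano} and take the supremum over $\varepsilon$.

(b) For $0<t\leq1$, the map $\pi\mapsto t\pi+(1-t)\lambda$ sends $\cP$ into itself and multiplies $L^2$ distances by $t$. Hence $V_{L^2}(t\varepsilon)\geq V_{L^2}(\varepsilon)$, and therefore
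\begin{equation}\label{eq:scale}
\varepsilon_{L^2}(t^2N)\leq\varepsilon_{L^2}(N)/t .
\end{equation}

For the lower bound, let $V_{L^2}(\varepsilon)\geq N\varepsilon^2$. Take $S\subset\cP$ with mutual distances in $[\varepsilon,4\varepsilon]$ and $\log|S|\geq N\varepsilon^2$, and apply the above map with $t\leq1/2$. The image lies in $\cP\cap\Pi_{1/2}$. By \eqref{eq:upper} and Lemma~\ref{lem:basic}, the relative entropies for $N$ batches are at most $32C_{1/2}Nt^2\varepsilon^2$. For a small absolute constant $t$, Lemma~\ref{lem:Fano} applies and bounds the risk below by $t^2\varepsilon^2/16$.

For the upper bound, Lemma~\ref{lem:basic} gives
\[
\frac{\norm{p-q}^2}{4(2A+1)}\leq d_M^2\leq\norm{p-q}^2\qquad\text{on }\cP .
\]
So Proposition~\ref{prop:test} holds on $\cP$ for the $L^2$ distance, with constants depending on $A$. The proof of Theorem~\ref{thm:oracle} then applies to this distance. Together with \eqref{eq:scale}, it bounds the risk by $C(A)(\varepsilon_{L^2}(N)^2+1/N)$.

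It remains to remove the term $1/N$. Let $\delta:=\sup_{\cP}\norm{p-1}$. For every $0<\varepsilon<\delta$ the model contains two points at distance $\varepsilon$, so $\varepsilon_{L^2}(N)^2\geq\min\{\delta^2,(\log2)/N\}$. If $\delta^2\geq(\log2)/N$, the term $1/N$ is absorbed. Otherwise the constant estimator $\lambda$ has risk at most $\delta^2\leq\varepsilon_{L^2}(N)^2$.
\end{proof}

\section{Examples}\label{sec:ex}
In this section, implied constants may depend on the dimension, the smoothness and $\kappa$, but not on $N$, $M$ or $\sigma$. We use two classical facts.
\begin{itemize}
\item In the unit ball of the H\"older space $C^s$ on a $D$-dimensional cube or torus, a set that is $\eta$-separated in the supremum norm has log-cardinality $\lesssim\eta^{-D/s}$ \cite[Theorem 2.7.1]{vdVW}.
\item For every $l\geq1$, the cube $\{0,1\}^l$ contains a code of log-cardinality $\gtrsim l$ with mutual Hamming distances at least $l/8$ (Varshamov--Gilbert, \cite[Lemma 2.9]{Tsy}; for $l<8$ take two opposite vertices).
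\end{itemize}

\subsection{Smooth densities}
Let $\mu$ and $\nu$ be uniform on $[0,1]^{d_1}$ and $[0,1]^{d_2}$, and put $D=d_1+d_2$. For $s>0$, let $\cP$ consist of the couplings whose densities satisfy $\norm{p-1}_{C^s}\leq1$.

\begin{corollary}
For all $N\geq1$ and $M\geq2$, $\cR_{N,M}(\cP,L^2)\asymp N^{-2s/(2s+D)}$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:minimax}(b) applies with $A=1$, and $V_{L^2}(\varepsilon)\lesssim\varepsilon^{-D/s}$. For the converse, divide $[0,1]^D$ into $k^D$ cubes. In each cube place a rescaled copy of a fixed tensor product of smooth, compactly supported functions of mean zero, with height a small multiple of $k^{-s}$. Adding any selection of these bumps to the constant $1$ gives an element of $\cP$. A Varshamov--Gilbert code of selections has mutual distances in $[\varepsilon,\sqrt8\,\varepsilon]$ for some $\varepsilon\asymp k^{-s}$, so $V_{L^2}(\varepsilon)\gtrsim k^D$. It follows that $\varepsilon_{L^2}(N)\asymp N^{-s/(2s+D)}$.
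\end{proof}

\subsection{Volume-preserving maps on the torus}
Let $\X=\Y=\R^d/\mathbb Z^d$ with $d\geq2$, and fix $s\geq1$ and $0<\kappa<1$. Let $\mathcal F_s$ be the set of volume-preserving maps $F(x)=x+u(x)$ with $u$ periodic and $\norm u_{C^s}\leq1$. For a noise level $0<\sigma\leq1$, let $\pi_F$ have density
\[
p_F(x,y)=\kappa+(1-\kappa)\,\varphi_\sigma(y-F(x)),
\]
where $\varphi_\sigma$ is the wrapped centred Gaussian density with covariance $\sigma^2I$.

This models velocimetry in an incompressible flow in which a fraction $\kappa$ of the particles is replaced between the two images. The displacements may be much larger than the distances between particles. Both marginals are uniform for every $F$, so they say nothing about the map. This is in contrast with monotone shuffled regression \cite{SS,DM}. We measure the error at the scale of the noise by
\[
\cL(F,F'):=\int\min\Big\{1,\frac{|F(x)-F'(x)|^2}{\sigma^2}\Big\}\diff x,
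\]
where $|\cdot|$ is the distance on the torus. Note that $\sqrt\cL$ is a metric on $\mathcal F_s$.

\begin{corollary}\label{cor:flow}
Let $n:=N\min\{M,\sigma^{-d}\}$. For all $N\geq1$, $M\geq2$ and $0<\sigma\leq1$,
\[
\inf_{\hat F}\sup_{F\in\mathcal F_s}\E\,\cL(\hat F,F)\asymp\min\Big\{1,\big(n\sigma^{d/s}\big)^{-2s/(2s+d)}\Big\}.
\]
\end{corollary}

For a single dense batch, that is $N=1$ and $M\geq\sigma^{-d}$, the risk is of order $\sigma^{2d(s-1)/(2s+d)}$. If $s>1$, one pair of unlabelled images therefore locates $F$ to within $o(\sigma)$ on most of the torus as $\sigma\to0$, however crowded the images are. If $s=1$, this is impossible.

\begin{proof}
Put $m:=\min\{M,\sigma^{-d}\}$. Parseval's identity gives
\[
\norm{\varphi_\sigma(\cdot-t)-\varphi_\sigma}^2=2\sum_{\xi\in(2\pi\mathbb Z)^d}e^{-\sigma^2|\xi|^2}\big(1-\cos(\xi\cdot t)\big)\asymp\sigma^{-d}\min\{1,|t|^2/\sigma^2\}.
\]
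The upper estimate uses $1-\cos\theta\leq\min\{2,\theta^2/2\}$. For the lower estimate, keep only the frequencies with $|\xi|_\infty\leq2\pi\lceil1/\sigma\rceil$. The average of $\cos(\xi\cdot t)$ over this cube is a product of normalised Dirichlet kernels, and the $j$th factor has modulus at most $1-c\min\{1,|t_j|^2/\sigma^2\}$.

We also have $p_F\lesssim\sigma^{-d}$. By convexity and data processing, $\KL(\pi_F|\pi_{F'})\leq\norm{u-u'}_\infty^2/(2\sigma^2)$. Lemma~\ref{lem:basic} now yields
\begin{equation}\label{eq:flow}
m\,\cL(F,F')\lesssim d_M^2(\pi_F,\pi_{F'})\leq K_M(\pi_F|\pi_{F'})\lesssim m\,\sigma^{-2}\norm{u-u'}_\infty^2 .
\end{equation}

\emph{Upper bound.} By \eqref{eq:flow}, $V_{d_M}(\varepsilon)\lesssim(\sigma\varepsilon/\sqrt m)^{-d/s}$. Hence
\[
\varepsilon_{d_M}(cN)^2/m\lesssim(n\sigma^{d/s})^{-2s/(2s+d)}.
\]
Theorem~\ref{thm:oracle} and \eqref{eq:flow} bound the risk by a multiple of the right-hand side plus $1/n$. The term $1/n$ is the smaller of the two, because $n\geq1$ and $\sigma\leq1$. Finally, $\cL\leq1$ always holds.

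\emph{Lower bound.} Let $k:=\lceil\max\{(n/\sigma^2)^{1/(2s+d)},\sigma^{-1/s}\}\rceil$ and divide the torus into $k^d$ cubes. Fix a smooth radial function $\chi:\R^d\to[0,1]$ that equals $1$ near the origin and is supported in the ball of radius $1/3$. Let $\delta\in(0,1]$ be a small constant. To \emph{twist} the cube with centre $x_0$, rotate the first two coordinates of $x-x_0$ by the angle
\[
\delta k^{1-s}\chi(k(x-x_0))\leq1 .
\]
Each sphere about $x_0$ is rotated rigidly, so a twist preserves volume.

Twisting any selection of the cubes gives a map with $\norm u_{C^s}\lesssim\delta$, which belongs to $\mathcal F_s$ if $\delta$ is small. Its displacement is at most $\delta k^{-s}\leq\sigma$, and it is $\gtrsim\delta k^{-s}$ on a fixed fraction of each twisted cube. A Varshamov--Gilbert code of selections thus has log-cardinality $\gtrsim k^d$ and mutual losses $\cL\gtrsim\delta^2k^{-2s}/\sigma^2$. By \eqref{eq:upper} and \eqref{eq:flow}, the relative entropies for $N$ batches are
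\[
\lesssim n\,\sigma^{-2}\delta^2k^{-2s}\leq\delta^2k^d .
\]
For small $\delta$, Lemma~\ref{lem:Fano} bounds the risk below by a multiple of $k^{-2s}/\sigma^2$, which is of the claimed order.
\end{proof}

\begin{thebibliography}{99}
\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965), 299--303.
\bibitem{BH} Z.~Bai and T.~Hsing. The broken sample problem. \emph{Probab. Theory Related Fields} 131 (2005), 528--552.
\bibitem{Balle} B.~Balle, J.~Bell, A.~Gasc\'on and K.~Nissim. The privacy blanket of the shuffle model. \emph{CRYPTO} 2019. arXiv:1903.02837.
\bibitem{Beier} F.~Beier, H.~Bi, C.~Sarrazin, B.~Schmitzer and G.~Steidl. Transfer operators from batches of unpaired points via entropic transport kernels. \emph{Inf. Inference} 14(2), 2025.
\bibitem{BSS} H.~Bi, B.~Schmitzer and T.~D.~Stier. Density estimation from batched broken random samples. arXiv:2602.09833, 2026.
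\bibitem{Birge} L.~Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42 (2006), 273--325.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CL} H.-P.~Chan and W.-L.~Loh. A file linkage problem of DeGroot and Goel revisited. \emph{Statist. Sinica} 11(4), 2001.
\bibitem{DFG} M.~H.~DeGroot, P.~I.~Feder and P.~K.~Goel. Matchmaking. \emph{Ann. Math. Statist.} 42 (1971), 578--593.
\bibitem{DG} M.~H.~DeGroot and P.~K.~Goel. Estimation of the correlation coefficient from a broken random sample. \emph{Ann. Statist.} 8 (1980), 264--278.
\bibitem{DM} C.~Durot and D.~Mukherjee. Minimax optimal rates of convergence in the shuffled regression, unlinked regression, and deconvolution under vanishing noise. arXiv:2404.09306, 2024.
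\bibitem{GWX} S.~Gong, Y.~Wu and J.~Xu. The broken-sample problem revisited II: Detecting hidden linear dependencies. arXiv:2611.29186, 2026.
\bibitem{HNW} Y.~Han and J.~Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.
\bibitem{JWX} S.~Jiao, Y.~Wu and J.~Xu. The broken sample problem revisited: Proof of a conjecture by Bai-Hsing and high-dimensional extensions. arXiv:2503.14619, 2025.
\bibitem{LeCam} L.~Le Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1 (1973), 38--53.
\bibitem{LH} Y.~Liang and Y.~Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584, 2025.
\bibitem{LN} X.~Liu and M.~Neykov. Robust density estimation over star-shaped density classes. arXiv:2501.10025, 2025.
\bibitem{SN} S.~Shrotriya and M.~Neykov. Revisiting Le Cam's equation: Exact minimax rates over convex density classes. arXiv:2210.11436, 2022.
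\bibitem{SS} M.~Slawski and B.~Sen. Permuted and unlinked monotone regression in $\R^d$: an approach based on mixture modeling and optimal transport. arXiv:2201.03528, 2022.
\bibitem{Tsy} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{vdVW} A.~W.~van der Vaart and J.~A.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\end{thebibliography}

\end{document}
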